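\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\E{\mathbf E}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\cL{\mathcal L}
\def\eps{\epsilon}

\title{Averaging on Manifolds by a Shift in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.-M.~Li's averaging theorem for fully coupled slow-fast stochastic differential equations on manifolds. An observable is replaced by its mean over a fixed stretch of fast time. The error is an end-point effect, and the mean is controlled by the continuous dependence of an SDE on a parameter. The proof uses no partition of time, no Poisson equation and no random occupation measure. It needs neither a rate in the law of large numbers nor an assumption on the regularity of the invariant measures. The original statement tacitly takes the averaged generator to determine a process. We prove that it does under H\"ormander's condition, and show by an example that the statement is false if this proviso is dropped.
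\end{abstract}

\begin{center}{\it Table of Contents}\end{center}
\begin{quote}
1. Introduction\\
\hspace*{2em}1.1 \ Description of results\\
2. Basic estimates\\
3. An ergodic theorem with a parameter\\
4. Proof of Theorem 2\\
5. Uniqueness for the averaged generator\\
6. An example\\
References
\end{quote}

\section{Introduction}

When a system with a conserved quantity is slightly perturbed, that quantity starts to drift, while the other coordinates keep running through the old orbits at a much higher speed. The averaging principle predicts that the drift feels the fast coordinates only through their equilibrium law. X.-M.~Li \cite{Li18} established such a principle on manifolds, for degenerate diffusions with feedback in both directions, and applied it to equations on frame bundles and principal bundles. Our purpose is to give a simpler proof of that theorem.

Let $N$ and $G$ be complete connected Riemannian manifolds. Let $X_k(x,y)\in T_xN$ and $Y_k(x,y)\in T_yG$ be of class $C^2$ on $N\times G$ for $k\ge1$, and of class $C^1$ for $k=0$. Given independent Brownian motions $B$ and $W$ for a filtration $(\F_t)$, and $\eps\in(0,1]$, we write $z^\eps_t=(x^\eps_t,y^\eps_t)$ for the solution of the Stratonovich equations
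\begin{equation}\label{sde}
\left\{\begin{aligned}
dx_t^\eps&=\sum_{k=1}^{m_1}X_k(z_t^\eps)\circ dB^k_t+X_0(z_t^\eps)\,dt, & x^\eps_0&=x_0,\\
dy_t^\eps&=\frac1{\sqrt\eps}\sum_{k=1}^{m_2}Y_k(z_t^\eps)\circ dW^k_t+\frac1\eps Y_0(z_t^\eps)\,dt, & y^\eps_0&=y_0.
\end{aligned}\right.
\end{equation}
Its generator is $\frac1\eps\cL+\cL^{(1)}$, where
\[
\cL=\frac12\sum_{k=1}^{m_2}Y_k^2+Y_0,\qquad \cL^{(1)}=\frac12\sum_{k=1}^{m_1}X_k^2+X_0 .
\]
Freezing $x$ in $\cL$ gives an operator $\cL_x$ on $G$. If $\mu_x$ is its invariant probability measure, we put
\[
\bar F(x)=\int_G F(x,y)\,\mu_x(dy),\qquad \bar\cL f=\overline{\cL^{(1)}f}\quad\text{for } f\in C_c^\infty(N).
\]

\begin{definition}
A continuous process $\bar x$ on $N$ \emph{solves the martingale problem} for $\bar\cL$ if $f(\bar x_t)-\int_0^t\bar\cL f(\bar x_r)\,dr$ is a martingale for every $f\in C_c^\infty(N)$. We say that $\bar\cL$ \emph{determines a process} if solutions with the same initial law have the same law. In that case every solution is a time-homogeneous Markov process, see \cite[Theorem 6.2.2]{SV79} and \cite[Theorem 4.4.2]{EK86}.
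\end{definition}

There are three established routes to the convergence of $x^\eps$. Khasminskii's method \cite{Has68} partitions time and compares $y^\eps$ with a frozen motion on each piece. It is followed in \cite{Li18}, with a mesh of order $\eps|\ln\eps|^a$, estimates at the cut locus and an analysis of Riemann sums; see also \cite{WS22}. The method of correctors \cite{PSV77} solves a Poisson equation for $\cL_x$ and needs the solution to be regular in both variables. Its semigroup version \cite{Kur73} needs information on the domains of the generators.

The third route, the simplest known to us, is that of Kurtz \cite{Kur92}. One passes to the limit in the random occupation measures of $y^\eps$ and disintegrates the limit in time. A martingale argument shows that almost every slice annihilates the range of $\cL_x$, and Echeverr\'\i a's theorem \cite{Ech82} then shows that the slices are invariant. For compact $G$ this method also yields Theorem~\ref{main} below, so our claim for that theorem concerns its proof only.

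We replace these constructions by one inequality. For $\eps\in[0,1]$ let $P^\eps_t$ be the semigroup of the diffusion with generator $\cL+\eps\cL^{(1)}$. This diffusion is $t\mapsto z^\eps_{\eps t}$ when $\eps>0$, and it is the frozen motion when $\eps=0$. Set
\[
A^\eps_S=\frac1S\int_0^S P^\eps_u\,du .
\]
By the Markov property, applying $P_u^\eps$ to a function $h$ just shifts time by $\eps u$. Hence
\[
\Big|\,\E\int_s^t (h-A^\eps_Sh)(z^\eps_r)\,dr\Big|\le \eps S\,|h|_\infty .
\]
If $\bar h=0$, then $A_S^\eps h$ becomes small when we let first $\eps\to0$ and then $S\to\infty$. Since $S$ is fixed while $\eps\to0$, no error terms have to be balanced. Since $A_S^\eps h$ is never differentiated, no regularity theory is needed.

The ingredients are classical. Means over a short window occur in Kurtz's approximation theorems \cite[\S4.8]{EK86} and as the local averages of deterministic averaging theory \cite{SVM07}. Continuous dependence on the fast clock was used for ordinary differential equations by Artstein and Vigodner \cite{AV96}. Theorem~\ref{ergodic} is the argument of Krylov--Bogoliubov and Oxtoby \cite{Oxt52}, with a parameter added.

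\medskip
{\it Outline of the paper.} The whole proof of the averaging theorem is in \S\S\ref{estimates}--\ref{proof}. The last two sections are not used in it. They concern the separate question of whether $\bar\cL$ determines a process.

\subsection{Description of results}

\begin{theorem}[Ergodic Theorem with a Parameter]\label{ergodic}
Let $G$ be compact and let each $\cL_x$ have exactly one invariant probability measure $\mu_x$. Then for $F\in C_b(N\times G)$ the function $\bar F$ is continuous, and $A^0_SF\to\bar F$ uniformly on compact subsets of $N\times G$ as $S\to\infty$.
\end{theorem}

Let $\rho$ denote the distance from a reference point. Put $\tilde X_0=X_0+\frac12\sum_{k\ge1}\nabla_{X_k}X_k$, and define $\tilde Y_0$ in the same way.

\begin{assumption}[The slow motion]\label{AX}
For some constant $C$, one of the following holds on $N\times G$.
\begin{enumerate}
\item[(i)] $N$ has bounded sectional curvature and $\sum_{k\ge1}|X_k|^2+|\tilde X_0|\le C(1+\rho(x))$.
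\item[(ii)] $\rho^2$ is smooth on $N$ and $\cL^{(1)}\rho^2\le C(1+\rho^2)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[The fast motion]\label{AY}
$G$ has bounded sectional curvature, and $\tilde Y_0,Y_1,\dots,Y_{m_2}$ are bounded.
\end{assumption}

\begin{assumption}[Law of large numbers]\label{AL}
There are probability measures $\mu_x$ on $G$ such that, for every $x\in N$ and $g\in C_c^\infty(G)$,
\[
\lim_{S\to\infty}\ \sup_{y\in G}\,\big|A^0_Sg(x,y)-\mu_x(g)\big|=0 .
\]
\end{assumption}

\begin{theorem}[Averaging Theorem]\label{main}
Suppose Assumption~\ref{AX}. Suppose also either Assumptions~\ref{AY} and~\ref{AL}, or the hypotheses of Theorem~\ref{ergodic}.
\begin{enumerate}
\item[(a)] The laws of $x^\eps$ are tight on $C([0,\infty);N)$, and every limit point as $\eps\to0$ solves the martingale problem for $\bar\cL$ with initial value $x_0$.
\item[(b)] If $\bar\cL$ determines a process, then $x^\eps$ converges weakly, on every $C([0,T];N)$, to the Markov process with generator $\bar\cL$ started at $x_0$.
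\end{enumerate}
\end{theorem}

\begin{remark}
Assumptions \ref{AX}--\ref{AL} follow from the hypotheses of \cite[Theorem 2]{Li18}, and from those of its general form in \cite[\S5]{Li18}. There the supremum in Assumption~\ref{AL} has to be at most $\alpha(x)\|g\|_s\lambda(S)$, with $\alpha$ locally bounded, $\|\cdot\|_s$ a Sobolev norm and $\lambda(S)\to0$. In addition $x\mapsto\mu_x$ has to be continuous in total variation. The bound in (i) is printed there with $X_0$ but is applied to $\tilde X_0$; we take it in the form in which it is applied.
\end{remark}

\begin{remark}
The conclusion in \cite{Li18} is worded as convergence to a Markov process with generator $\bar\cL$, with no mention of uniqueness. The proof given there verifies (a) and takes for granted that the generator fixes the law. We have written this proviso into (b), as is done in \cite{MS22,WS22}. The next theorem shows that it is automatic in the hypoelliptic setting of \cite{Li18}, and that no proof can dispense with it in general.
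\end{remark}

Recall that $\cL_x$ satisfies \emph{H\"ormander's condition} if $Y_0(x,\cdot),\dots,Y_{m_2}(x,\cdot)$ and their iterated brackets span every tangent space of $G$.

\begin{theorem}[Uniqueness]\label{unique}\
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem~\ref{main}, $\bar\cL$ determines a process in each of these cases: $\bar\cL$ is elliptic; $\mu_x$ does not depend on $x$; the $Y_k$ are smooth and each $\cL_x$ satisfies H\"ormander's condition.
\item[(b)] There is a system \eqref{sde} on $\R^3\times\mathbb T^2$, with smooth coefficients that are bounded with all their derivatives, which has the following properties. The map $x\mapsto\mu_x$ is Lipschitz in total variation. From every initial point, the time average of $g$ along the $\cL_x$-diffusion over any interval of length $S$ is within $C|g|_\infty/\sqrt S$ of $\mu_x(g)$ in $L^2(\Omega)$. Yet no limit point of $x^\eps$ is a time-homogeneous Markov process.
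\end{enumerate}
\end{theorem}

The system in (b) satisfies all the hypotheses of both forms of the theorem in \cite{Li18}.

\section{Basic estimates}\label{estimates}

We quote one fact from geometry \cite{Tam10}. A complete manifold of bounded sectional curvature carries a smooth function $\tilde\rho$ with
\[
1+\rho\le\tilde\rho\le C+\rho,\qquad |\nabla\tilde\rho|+|\nabla^2\tilde\rho|\le C .
\]
It serves only to put the assumptions into a convenient form.

\begin{lem}\label{reduce}
\emph{(a)} Under Assumption~\ref{AX} there is a smooth proper function $V\ge1$ on $N$ with $\cL^{(1)}V\le CV$. \emph{(b)} Assumptions~\ref{AY} and~\ref{AL} imply the hypotheses of Theorem~\ref{ergodic}.
\end{lem}

\begin{proof}
(a) We have $\cL^{(1)}V=\frac12\sum_k\nabla^2V(X_k,X_k)+dV(\tilde X_0)$. Take $V=\tilde\rho$ in case (i) and $V=1+\rho^2$ in case (ii).

(b) Let $y_t$ be the $\cL_x$-diffusion started at $y$, and take $\tilde\rho$ on $G$. The It\^o coefficients of $\tilde\rho(y_t)$ are bounded. So $y_t$ does not explode, and $\E|\tilde\rho(y_t)-\tilde\rho(y)|\le C(1+t)$. Choose $g\in C_c^\infty(G)$ with $\mu_x(g)>0$. If $G$ were not compact we could let $\tilde\rho(y)\to\infty$, and Markov's inequality would give $A_S^0g(x,y)\to0$ for each fixed $S$. The supremum in Assumption~\ref{AL} would then be at least $\mu_x(g)$ for all $S$, a contradiction. Thus $G$ is compact, and $\cL_x$ has an invariant probability measure by the Krylov--Bogoliubov theorem. Integrating Assumption~\ref{AL} against any such measure shows that it equals $\mu_x$.
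\end{proof}

From now on $G$ is compact. By Whitney's theorem we regard $N$ and $G$ as closed submanifolds of Euclidean spaces. Then \eqref{sde} is an It\^o equation whose coefficients are bounded and Lipschitz on compact sets. The coefficients of the slow equation do not involve $\eps$, because $B$ and $W$ are independent.

\begin{lem}\label{tight}
Under Assumption~\ref{AX} the solutions do not explode, and the laws of $x^\eps$ are tight on $C([0,\infty);N)$.
\end{lem}

\begin{proof}
The process $e^{-Ct}V(x^\eps_t)$ is a positive local supermartingale. So $x^\eps$ leaves the compact set $\{V\le R\}$ before time $T$ with probability at most $e^{CT}V(x_0)/R$. Stopped on leaving this set, $x^\eps$ has It\^o coefficients bounded uniformly in $\eps$. The fourth moments of its increments are then at most $C_{R,T}|t-s|^2$ on $[0,T]$, and the stopped processes are tight by Kolmogorov's criterion. Now let $R\to\infty$.
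\end{proof}

\begin{lem}\label{cont}
Let $F\in C_b(N\times G)$. If $\eps_n\ge0$, $\eps_n\to0$ and $z_n\to z$, then $P_t^{\eps_n}F(z_n)\to P^0_tF(z)$. Consequently $P_t^0F$ and $A^0_SF$ are continuous, and for fixed $S$ we have $A_S^\eps F\to A_S^0F$ uniformly on compact sets as $\eps\to0$.
\end{lem}

\begin{proof}
The diffusion with generator $\cL+\eps\cL^{(1)}$ solves an It\^o equation of the form
\[
dZ=\sigma(Z)\,dW+b(Z)\,dt+\sqrt\eps\,\sigma_1(Z)\,dB+\eps\, b_1(Z)\,dt .
\]
Let $Z^n$ and $Z$ be the solutions with data $(\eps_n,z_n)$ and $(0,z)$, and let $\tau$ be the first time that $|Z^n-Z|\ge1$. Since $Z$ stays in one compact fibre $\{x\}\times G$, both processes stay in a fixed compact set before $\tau$. Gronwall's inequality gives
\[
\E|Z^n_{t\wedge\tau}-Z_{t\wedge\tau}|^2\le C_t\,(|z_n-z|^2+\eps_n).
\]
The left side also bounds $P(\tau\le t)$, so $Z_t^n\to Z_t$ in probability. This proves the first claim. Dominated convergence gives $A_S^{\eps_n}F(z_n)\to A_S^0F(z)$ along all such sequences, and the other claims follow.
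\end{proof}

\section{An ergodic theorem with a parameter}

\begin{proof}[Proof of Theorem~\ref{ergodic}]
Let $(x_n,y_n)\to(x,y)$ and $S_n\to\infty$. The formula $\nu_n(F)=A^0_{S_n}F(x_n,y_n)$ defines probability measures on the fibres $\{x_n\}\times G$. They are tight, and
\[
|\nu_n(P^0_tF-F)|\le 2t\,|F|_\infty/S_n .
\]
As $P_t^0F$ is continuous, every limit point is a $P^0_t$-invariant measure on $\{x\}\times G$, and so equals $\delta_x\otimes\mu_x$. Therefore
\begin{equation}\label{seq}
A^0_{S_n}F(x_n,y_n)\to\bar F(x).
\end{equation}
Constant sequences give pointwise convergence. Given $x_n\to x$, we may thus choose $S_n\ge n$ with $|A^0_{S_n}F(x_n,y)-\bar F(x_n)|\le1/n$, and \eqref{seq} shows that $\bar F(x_n)\to\bar F(x)$. So $\bar F$ is continuous. Since the sequences in \eqref{seq} are arbitrary, the convergence is uniform on compact sets.
\end{proof}

\section{Proof of Theorem 2}\label{proof}

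By Lemma~\ref{reduce} we may assume the hypotheses of Theorem~\ref{ergodic}.

\begin{prop}\label{shift}
Let $h\in C_b(N\times G)$ with $\bar h=0$, and let $0\le s<t$. If $\xi^\eps$ is $\F_s$-measurable and $|\xi^\eps|\le1$, then
\[
\lim_{\eps\to0}\E\Big[\xi^\eps\int_s^th(z_r^\eps)\,dr\Big]=0 .
\]
\end{prop}

\begin{proof}
By the Markov property, for every $u\ge0$,
\[
\E\Big[\xi^\eps\int_s^tP_u^\eps h(z^\eps_r)\,dr\Big]=\E\Big[\xi^\eps\int_{s+\eps u}^{t+\eps u}h(z^\eps_r)\,dr\Big].
\]
Moving the interval of integration back to $[s,t]$ changes the right side by at most $2\eps u|h|_\infty$. Given $\delta>0$, Lemma~\ref{tight} provides a compact $K\subset N$ with $P(x_r^\eps\notin K)\le\delta$ for all $r\le t$ and all $\eps$. Averaging over $u\in[0,S]$ we obtain
\[
\Big|\E\Big[\xi^\eps\int_s^th(z^\eps_r)\,dr\Big]\Big|\le\eps S\,|h|_\infty+t\sup_{K\times G}|A_S^\eps h|+t\delta\,|h|_\infty .
\]
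Let $\eps\to0$ using Lemma~\ref{cont}, then $S\to\infty$ using Theorem~\ref{ergodic}, and finally $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Tightness is Lemma~\ref{tight}. Let $f\in C_c^\infty(N)$. By Theorem~\ref{ergodic} the compactly supported function $\bar\cL f$ is continuous. So $h=\cL^{(1)}f-\bar\cL f$ is bounded and continuous, and $\bar h=0$. Let $s<t$ and let $\xi$ be a continuous function of the path on $[0,s]$ with $|\xi|\le1$. Then
\[
\Phi(\omega)=\xi(\omega)\Big(f(\omega_t)-f(\omega_s)-\int_s^t\bar\cL f(\omega_r)\,dr\Big)
\]
is bounded and continuous on path space. Since $\cL f=0$, It\^o's formula and Proposition~\ref{shift} give
\[
\E\,\Phi(x^\eps)=\E\Big[\xi(x^\eps)\int_s^th(z^\eps_r)\,dr\Big]\to0 .
\]
Hence $\E\,\Phi(\bar x)=0$ for every limit point $\bar x$, which is (a). In the situation of (b) there is only one limit point, so the whole family converges.
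\end{proof}

\section{Uniqueness for the averaged generator}

\begin{proof}[Proof of Theorem~\ref{unique}(a)]
Uniqueness for a martingale problem is a local property \cite[\S4.6]{EK86}, so we work on a closed ball $K$ in a chart. There $\bar\cL=\frac12\bar a^{ij}\partial_i\partial_j+\bar b^i\partial_i$, where $a^{ij}=\sum_{k\ge1}X_k^iX_k^j$ is $C^2$ and $b$ is $C^1$. The averages $\bar a,\bar b$ are continuous by Theorem~\ref{ergodic}. If $\bar a$ is positive definite, uniqueness is \cite[Theorem 7.2.1]{SV79}.

Uniqueness also holds if $\bar b$ is Lipschitz and $\bar a$ is $C^{1,1}$. Indeed, a non-negative matrix function with bounded second derivatives has a Lipschitz square root (apply \cite[Theorem 5.2.3]{SV79} after cutting off and mollifying), and It\^o's uniqueness theorem applies. This covers the case of constant $\mu_x$. It remains to verify this regularity under H\"ormander's condition.

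Normalise the volume of $G$ to $1$. The adjoints $\cL_x^*$ also satisfy H\"ormander's condition, with a bracket length that is bounded on $K\times G$. By H\"ormander's theorem \cite{Hor67}, in the version with parameters \cite[Theorem B.1]{CHT21}, they are hypoelliptic and there is $\delta>0$ such that
\[
\|u\|_{s+\delta}\le C_s\big(\|\cL_x^*u\|_s+\|u\|_s\big),\qquad x\in K,\ s\ge0,\ u\in C^\infty(G).
\]
In particular $\mu_x$ has a smooth density $q_x$. If $\cL^*_xu=0$, then $u\,dy$ is an invariant signed measure. Its positive and negative parts are invariant too, so $u$ is a multiple of $q_x$. It follows that
\begin{equation}\label{inv}
\|u\|_s\le C_s\|\cL_x^*u\|_s\qquad\text{for $x\in K$ and smooth $u$ with } \textstyle\int u=0 .
\end{equation}
Otherwise there would be $x_n\to x$ and $u_n$ of mean zero with $\|u_n\|_s=1$ and $\|\cL^*_{x_n}u_n\|_s\to0$. These are bounded in $H^{s+\delta}$, so a subsequence would converge in $H^s$ to a non-zero element of $\ker\cL_x^*$ of mean zero, which is impossible.

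Applying \eqref{inv} to $q_x-1$ bounds $q_x$ in every $H^s$. Write $q,q_\pm$ and $\Lambda,\Lambda_\pm$ for the densities and adjoints at $x$ and $x\pm e$. Then
\begin{align*}
\Lambda(q_+-q)&=(\Lambda-\Lambda_+)q_+,\\
\Lambda(q_++q_--2q)&=(\Lambda-\Lambda_+)(q_+-q_-)-(\Lambda_++\Lambda_--2\Lambda)q_- .
\end{align*}
By \eqref{inv}, the first differences of $x\mapsto q_x$ are $O(|e|)$, and then its second differences are $O(|e|^2)$. This holds in every $H^s$, hence uniformly on $G$. So $\bar b$ is Lipschitz and $\bar a$ is $C^{1,1}$.
\end{proof}

\section{An example}

We prove Theorem~\ref{unique}(b). The averaged diffusion coefficient will vanish at the origin so slowly that the slow motion can either stay there or leave, as in Girsanov's example \cite{Gir62}. The initial behaviour of the fast motion decides between the two.

Let $N=\R^3$ and $G=(\R/2\pi\mathbb Z)^2$, with $y=(\theta,v)$. Take a smooth $\psi(\theta)\ge0$ which vanishes on $[-\frac\pi2,\frac\pi2]$ but not identically, and a smooth $\chi(v)\in[0,1]$ which is positive exactly on $(-2,-1)$. With $\eta=|x|(1+|x|^2)^{-1/2}$, let
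\[
dx^\eps_t=\chi(v^\eps_t)\,dB_t,\qquad
\cL_x=L_\eta:=\tfrac1{20}\partial_\theta^2+(\sin v\,\partial_v)^2+\eta^2\partial_v^2+\big(\tfrac32\sin v+\psi(\theta)\big)\cos v\,\partial_v .
\]
The term $\eta^2\partial_v^2$ is the sum of the squares of the smooth fields $x^i(1+|x|^2)^{-1/2}\partial_v$. We start from $x_0=0$ and $y_0=(0,-\frac12)$. We write $Q^\eta_t$ for the semigroup of $L_\eta$ and $J=\{-2\le v\le-1\}$. The constants $c,C>0$ do not depend on $\eta\in[0,1]$, on $\eps$ or on the starting point. We use the support theorem \cite{SV72}: the support of the law of a diffusion is the closure of its set of controlled paths.

\medskip
{\it Step 1: mixing.} Let $D$ be the closed disc of radius $\frac14$ about $(0,\frac12)$. The controls move $\theta$ freely, and they move $v$ freely where $\sin v\ne0$. At $v=0$ and $v=\pi$ the drift points into $(0,\pi)$ when $\psi(\theta)>0$. So $Q_1^\eta(y,\operatorname{int}D)>0$ for all $(\eta,y)$. This probability is lower semicontinuous in $(\eta,y)$, hence at least $c$. The operators are uniformly elliptic near $D$, and we obtain Doeblin's condition $Q_2^\eta(y,\cdot)\ge c\,\mathrm{Leb}|_D$. Thus there is a unique invariant probability measure $\mu_\eta$, and
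\begin{equation}\label{mix}
|Q_t^\eta g-\mu_\eta(g)|_\infty\le Ce^{-ct}|g|_\infty .
\end{equation}
Expanding the square of a time average and using \eqref{mix} gives the stated $L^2$ law of large numbers.

\medskip
{\it Step 2: Lipschitz dependence.} For $\eta>0$ the operator $L_\eta=\frac1{20}\partial_\theta^2+a\partial_v^2+b\partial_v$ is elliptic, where $a=\sin^2v+\eta^2$ and $b=(\frac52\sin v+\psi)\cos v$. Let $q_\eta$ be the invariant density and $p=\partial_vq_\eta$. Differentiating $L_\eta^*q_\eta=0$ in $v$, denoted by a prime, gives
\[
\tfrac1{20}\partial_\theta^2p+(ap)''-\big((b-a')p\big)'=(b'-a'')\,p+(b''-a''')\,q_\eta .
\]
The left side is $M^*p$ for a diffusion generator $M$. As $e^{tM^*}$ contracts $L^1$, we have $\int\operatorname{sgn}(p)\,M^*p\le0$, and so $\int(b'-a'')|p|\le C$. Now $b'-a''=\frac12\cos2v-\psi\sin v$ is at least $\frac14$ on a fixed neighbourhood of $\{\sin v=0\}$. Outside that neighbourhood $|p|\le C$, by interior elliptic estimates and $\int q_\eta=1$. Hence $\|\partial_vq_\eta\|_{L^1}\le C$.

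For smooth $g$ let $u=\int_0^\infty(Q_t^\eta g-\mu_\eta(g))\,dt$, so that $L_\eta u=\mu_\eta(g)-g$. We may realise $\eta^2\partial_v^2$ by an additive noise $\sqrt2\,\eta\,d\hat W$ in the equation for $v$. Since $\theta_t$ does not depend on $v_0$, the Bismut--Elworthy--Li formula \cite{EL94} reads
\[
\partial_vQ_t^\eta g=\frac1{\sqrt2\,\eta t}\,\E\Big[g(y_t)\int_0^t\frac{\partial v_r}{\partial v_0}\,d\hat W_r\Big].
\]
This is at most $C|g|_\infty/(\eta\sqrt t)$ in absolute value for $t\le1$. Together with \eqref{mix} it gives $|\partial_vu|_\infty\le C|g|_\infty/\eta$. For $0<\zeta\le\eta$ we conclude that
\[
|\mu_\zeta(g)-\mu_\eta(g)|=\big|\mu_\zeta\big((L_\eta-L_\zeta)u\big)\big|=(\eta^2-\zeta^2)\Big|\int\partial_vq_\zeta\,\partial_vu\Big|\le C(\eta-\zeta)|g|_\infty .
\]
By Theorem~\ref{ergodic} this extends to $\zeta=0$. As $\eta$ is Lipschitz in $x$, so is $\mu_x$ in total variation.

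\medskip
{\it Step 3: the hitting time $\tau$ of $J$ by the $L_\eta$-diffusion satisfies $\E\tau\le C\eta^{-9/5}$.} On the rectangle $\{|\theta|\le\frac\pi2,\ |v|\le1\}$ put $m=\sqrt a$ and use the coordinate $\ell(v)=\int_v^1dv'/m(v')$. There
\[
L_\eta=\tfrac1{20}\partial_\theta^2+\partial_\ell^2+\tfrac32\,\frac{\partial_\ell m}{m}\,\partial_\ell,\qquad \partial_\ell^2m=m\cos2v .
\]
The function $w=m^{-3/4}\sinh(\frac9{10}\ell)\cos\theta\ge0$ therefore satisfies
\[
L_\eta w=\Big(\tfrac{81}{100}-\tfrac1{20}-\tfrac34\cos2v+\tfrac3{16}\Big(\frac{\partial_\ell m}{m}\Big)^2\Big)w\ge\tfrac1{100}\,w .
\]
On $D$ we have $w\ge c$. On the boundary of the rectangle $w$ vanishes except on the side $v=-1$. There $w\le C\eta^{-9/5}$, because $\ell(-1)\le2\ln(1/\eta)+C$. Optional stopping of $e^{-t/100}w(y_t)$ gives $\E e^{-\tau/100}\ge c\eta^{9/5}$ for starting points in $D$, and then for all starting points by Step 1.

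Cut time into intervals of independent exponential lengths with mean $100$. Given the past, each interval contains a visit to $J$ with probability at least $c\eta^{9/5}$. Wald's identity proves the claim.

\medskip
{\it Step 4: the slow motion may leave the origin.} In this step we use the fast clock. Then $dx_t=\sqrt\eps\,\chi(v_t)\,dB_t$, so $x$ is a time-changed Brownian motion in $\R^3$. On the compact set $\Sigma=\{|x|\le1,\ -2\le v\le-\frac12\}$ the function $A_1^0\chi^2$ is positive, by the support theorem. By Lemma~\ref{cont}, for small $\eps$,
\begin{equation}\label{kick}
\E\int_0^1\chi^2(v_t)\,dt\ge c\qquad\text{from every starting point in }\Sigma .
\end{equation}
Starting from $(0,y_0)$ we thus have $\E|x_1|^2\ge c\eps$ and $\E|x_1|^4\le C\eps^2$. The Paley--Zygmund inequality gives $\kappa>0$, independent of $\eps$, with $P(|x_1|\ge2\kappa\sqrt\eps)\ge\kappa$.

Next start from a point $(x,y)\in\Sigma$ with $|x|\ge\kappa\sqrt\eps$. By It\^o's formula,
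\begin{equation}\label{gain}
\E|x_1|^{1/5}-|x|^{1/5}=\frac{3\eps}{25}\,\E\int_0^1\chi^2(v_t)\,|x_t|^{-9/5}\,dt\ge c\eps\,|x|^{-9/5}.
\end{equation}
For the last inequality we combine \eqref{kick} with Doob's inequality: outside an event of probability $3/R^2$, we have $|x_t|\le|x|+R\sqrt\eps\le(1+R/\kappa)|x|$ on $[0,1]$, and we take $R$ large.

Now start with $2\kappa\sqrt\eps\le|x|<1$ and any $y$, and let $\sigma$ be the exit time of the shell $\{\kappa\sqrt\eps<|x|<1\}$. Divide time into rounds. Each round consists of waiting for $J$ and then running for one more unit of time. Let $T_n$ be the end of round $n$, and let $n^*$ be the first $n$ with $T_n\ge\sigma$. The slow variable does not move while we wait. So by Step 3 a round begun at a point $x$ of the shell has mean length at most $C|x|^{-9/5}$. By \eqref{gain},
\[
|x_{T_{n\wedge n^*}}|^{1/5}-c\eps\,T_{n\wedge n^*}
\]
is a submartingale. Also $T_{n^*}\le\sigma+1$, so $\E|x_{T_{n\wedge n^*}}|^2\le1+3\eps$. Letting $n\to\infty$ gives $\E[\eps\sigma]\le C$.

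Since $1/|x_t|$ is a bounded martingale up to $\sigma$, the exit is through the outer sphere with probability at least $\frac12$. By Markov's inequality, with probability at least $\frac14$ the outer sphere is reached at a time $\sigma\le4C/\eps$. Returning to the slow clock and to the initial point $(0,y_0)$, we have found $T$ such that for all small $\eps$
\begin{equation}\label{leave}
P\Big(\sup_{t\le T}|x_t^\eps|\ge1\Big)\ge\kappa/4 .
\end{equation}

{\it Step 5: the slow motion may stay at the origin.} By the support theorem, with some probability $p_0>0$ the $L_0$-diffusion from $y_0$ enters $\{0<v<\pi\}$ before meeting $J$. After that it stays in $\{0\le v\le\pi\}$, since no controlled path leaves this set. Until $J$ is met, $x^\eps$ remains at $0$ and $y^\eps_{\eps t}$ is an $L_0$-diffusion. Hence $P(x^\eps\equiv0)\ge p_0$ for every $\eps$.

The events here and in \eqref{leave} are closed in path space. So for any limit point $\bar x$, the function $\phi(t)=P(\bar x=0\text{ on }[0,t])$ satisfies $\phi\ge p_0$ and $\phi(T)<1$. If $\bar x$ were a time-homogeneous Markov process, we would have $\phi(nT)=\phi(T)^n\to0$. This contradiction completes the proof. \qed

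\medskip
\noindent{\bf Conclusions and open questions.} Identifying the averaged generator takes only the Markov property, continuous dependence on $\eps$ and unique ergodicity of the frozen motions. The smoothness of $\mu_x$ matters for uniqueness alone, and for that purpose Lipschitz dependence in total variation is not enough. It would be interesting to know, for systems like that of \S6, whether $x^\eps$ still converges, and which solution of the martingale problem is then selected.

\end{document}
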